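# Signed sums of unbounded length in sets of positive density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the two density analogs of Hindman's theorem due to Hernández, Kousek and Radić. In both, the sums of $k$ distinct elements can be replaced by all signed sums, of arbitrary length, whose signs form a ballot sequence with total $k$. We also determine exactly which families of sign patterns occur, up to shifts, in every set of positive upper Banach density. The positive results follow from a density Hindman theorem with nonzero digits, subject to a condition on ratios of digits. A counterexample shows that this condition cannot be dropped.

## 1. Introduction

Let $\mathbb N=\{1,2,\dots\}$ and let $d^*$ denote upper Banach density. A *word* is a finite nonempty sequence $w=(w_1,\dots,w_m)$ of nonzero integers. Its *total* is $w_1+\dots+w_m$. For infinite $B\subset\mathbb N$ put
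$$w(B)=\{w_1b_1+\dots+w_mb_m:\ b_i\in B,\ b_1>\dots>b_m\}.$$
Write $B^{\oplus k}$ for the set of sums of $k$ distinct elements of $B$.

### Previous results

Suppose $d^*(A)>0$. By an example of Straus (see [KMRR3]), $A$ need not contain a shift of $\bigcup_kB^{\oplus k}$ for any infinite $B$. Kra, Moreira, Richter and Robertson [KMRR2] proved that, for each $k$, it contains a shift of $B^{\oplus1}\cup\dots\cup B^{\oplus k}$ for some infinite $B$ depending on $k$.

To my knowledge, the strongest results for arbitrary such $A$ with $B$ independent of $k$ are Theorems A and B of Hernández, Kousek and Radić [HKR]:

* **(A)** For each $\ell\ge0$ there are an infinite $B$ and shifts $t_k$ such that $t_k+B^{\oplus(k+j)}\subset A$ for all $k\geq1$ and $0\le j\le\ell$.
* **(B)** There are an infinite $B$ and shifts $t_k,s_k$ such that $t_k+is_k+B^{\oplus i}\subset A$ for all $1\le i\le k$.

They also show that one set $B$ can serve in both statements, with separate shifts.

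Later work treats a fixed number of summands in other abelian groups [AJS, LS], or sets satisfying uniformity hypotheses [R]. Hernández [H] states a theorem for finite families of words with general integer coefficients. We return to it after Theorem 4.

### New results

A *sign word* is a word with entries $\pm1$. It is a *ballot word* if all its partial sums $w_1+\dots+w_i$ are positive. Define
$$B^{\langle k\rangle}=\bigcup\{w(B):\ w\text{ is a ballot word with total }k\}.$$
This set contains $B^{\oplus k}$, together with signed sums of each of the lengths $k+2,k+4,\dots$.

**Theorem 1.** *Let $A\subset\mathbb N$ satisfy $d^*(A)>0$ and let $\ell\ge0$. There are an infinite set $B\subset\mathbb N$ and $t_k,s_k\in\mathbb N$ such that*
$$t_k+is_k+B^{\langle i+j\rangle}\subset A\qquad\text{for all }k\ge1,\quad 1\le i\le k,\quad 0\le j\le\ell .$$

The cases $i=k$ and $j=0$ give (A) and (B), with every restricted sumset enlarged to the corresponding set of ballot sums. In (A) and (B), the sums attached to a given index $k$ have bounded length. In Theorem 1, each shift serves sums of unbounded length.

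For example, put $C=B+t_1+s_1$. Then $C^{\langle1\rangle}\subset A$, with no shift. So $A$ contains an infinite set $C$ together with all the numbers
$$c_1+c_2-c_3,\qquad c_1+c_2+c_3-c_4-c_5,\qquad c_1+c_2-c_3+c_4-c_5,\qquad\dots$$
for $c_1>c_2>\cdots$ in $C$.

Theorem 1 contains every true statement of type (A) about sign words.

**Theorem 2.** *For nonempty sets $\mathcal W_1,\mathcal W_2,\dots$ of sign words, finite or infinite, the following are equivalent.*

1. *For every $A\subset\mathbb N$ with $d^*(A)>0$ there are an infinite $B\subset\mathbb N$ and integers $t_k$ such that $t_k+w(B)\subset A$ for all $k$ and all $w\in\mathcal W_k$.*
2. *All the words are ballot words, and there is $\ell$ such that, for every $k$, the totals of any two words in $\mathcal W_k$ differ by at most $\ell$.*

We deduce Theorem 1 from a more general result.

**Theorem 3.** *Let $\mathcal U$ be a set of finite strings $u=(u_1,\dots,u_n)$ of nonzero integers, each ending in $u_n=1$. Suppose that for every $j$:*

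* **(i)** *only finitely many integers occur as the $j$-th entry of a string in $\mathcal U$;*
* **(ii)** *among the pairs $(u_j,u_{j+1})$ with $u_j\ne u_{j+1}$ that occur in $\mathcal U$, distinct pairs have distinct ratios $u_j/u_{j+1}$.*

*Then for every $A\subset\mathbb N$ with $d^*(A)>0$ there are $t,d_1,d_2,\ldots\in\mathbb N$ such that*
$$t+u_1d_1+\dots+u_nd_n\in A\qquad\text{for all }(u_1,\dots,u_n)\in\mathcal U.$$
*The $d_j$ are chosen successively, and each can be taken arbitrarily large given its predecessors.*

For instance, $A$ contains all the numbers
$$t+u_1d_1+\dots+u_{n-1}d_{n-1}+d_n\qquad(n\ge1,\ u_j\in\{1,2,3\}).\tag{1}$$
With the digits $\{0,1\}$ this would be the density Hindman theorem that Straus disproved.

The last theorem gives two obstructions.

**Theorem 4.**

* **(a)** *There is $A\subset\mathbb N$ with $d^*(A)>0$ such that, for every $t\in\mathbb Z$ and every infinite $B\subset\mathbb N$, the inclusion $t+B^{\oplus k}\subset A$ holds for only finitely many $k$.*
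* **(b)** *There is $A\subset\mathbb N$ with $d^*(A)>0$ such that no $t\in\mathbb Z$ and infinite $B\subset\mathbb N$ satisfy $t+w(B)\subset A$ for all five words*
$$w=(1),\quad(1,1),\quad(1,2),\quad(1,1,4),\quad(1,2,3).$$

Part (a) shows that minus signs are needed for one shift to serve infinitely many lengths, even if the lengths may depend on $A$. In particular, the shifts in (A) can be forced to tend to infinity. Their unboundedness was noted in [HKR].

Part (b), applied to $B=\{d_1+\dots+d_n:n\geq1\}$, shows that (1) fails for the digits $\{1,2,3,6\}$. So condition (ii) cannot be dropped. I do not claim that it is necessary for every $\mathcal U$.

Part (b) also shows that Theorem 1.2 of the arXiv version of [H] is false as stated: take $k=1$, $d=2$, $r=4$ there. That proof applies a seminorm estimate (its Proposition 5.1) to exponents that need not be distinct. Condition (ii) is what makes the exponents distinct in our argument. No result of [H] is used below.

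**Credit for the method.** The measure $\sigma$ below, and the reduction to nilsystems followed by Szemerédi's theorem, come from [KMRR2]. We use the infinite-step form introduced in [HKR]. Building a configuration inductively from sets of positive $\sigma$-measure follows [H, HKR]. The new step is to work with digits and let the allowed transitions change from one position to the next. A single recurrence statement, Proposition 7, then replaces the three progressiveness properties used in [HKR].

## 2. Ergodic preliminaries

A *system* $(X,\mu,T)$ consists of a compact metric space, a homeomorphism and an invariant Borel probability measure. All functions are real-valued. The symbol $\mathbb E$ denotes an average, and $\Phi=(\Phi_N)$ denotes a sequence of intervals of integers whose lengths tend to infinity.

A *nilsequence* is a sequence $H(R^ny)$, where $R$ is a translation of a compact nilmanifold and $H$ is continuous. A bounded function on a system is *uniform* if all its Host–Kra seminorms $\|\cdot\|_{U^s}$, $s\ge1$, vanish. These seminorms do not change when a function is lifted to an extension.

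We use five standard facts.

**(F1) Correspondence** [KMRR1, Theorem 2.10]. If $d^*(A)>0$, there are an ergodic system $(X,\mu,T)$, a clopen set $E$ with $\mu(E)>0$, and a point $a$ such that
$$A=\{n\in\mathbb N:T^na\in E\},\qquad \operatorname{supp}\mu\subset\overline{\{T^na:n\in\mathbb N\}}.$$

**(F2) Structure theorem** [HK1, HK2]. An ergodic system has countably many measurable factor maps $\pi_i:X\to Y_i$ onto ergodic nilsystems with the following property. A bounded function is uniform if and only if its conditional expectation on the join of these factors is zero. A uniform function is orthogonal to every nilsystem factor.

**(F3) Seminorm estimates** [HK2; L2; KMRR2, Section 6].

* (a) Let $f$ be uniform for $(X,\mu,T)$, let $v\ne0$, and let $\nu\le C\mu$ be a $T^v$-invariant probability measure. Then $f$ is uniform for $(X,\nu,T^v)$.
* (b) Let $(\Omega,\nu,S)$ be any system, let $k_1,\dots,k_r$ be *distinct nonzero* integers, and let $F_0,\dots,F_r$ be bounded. If one of $F_1,\dots,F_r$ is uniform, then for every $\Phi$,
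$$\mathbb E_{n\in\Phi_N}\Big|\int F_0\prod_{i=1}^rF_i\circ S^{k_in}\,d\nu\Big|\longrightarrow0 .$$

Part (b) is the usual seminorm bound for multiple ergodic averages, applied to the functions $F_i\otimes F_i$, together with $\|F\otimes F\|_{U^s}\le\|F\|_{U^{s+1}}^2$.

**(F4) Nilsystems** [L1; HK2, Chapter 11]. Nilsystems are distal, and their orbit closures are uniquely ergodic nilsystems. Let $R_1,\dots,R_r$ be commuting translations of a nilmanifold and let $H$ be continuous. For every $y$, the averages of $H(R_1^{n_1}\cdots R_r^{n_r}y)$ converge along every Følner sequence in $\mathbb Z^r$, always to the same limit.

In particular, if $\Psi(d,e)=H(R_1^dR_2^ey)$, then
$$\lim_N\mathbb E_{d\in\Phi_N}\lim_M\mathbb E_{1\le e\le M}\Psi(d,e)=\lim_N\mathbb E_{1\le d,e\le N}\Psi(d,e).\tag{2}$$
To see this, use the Følner sequence $\Phi_N\times[1,M_N]$ with $M_N$ growing sufficiently fast.

**(F5) Szemerédi's theorem in Varnavides' form** [S, V]. Given $\delta>0$, $Q\in\mathbb N$ and integers $k_1,\dots,k_r$, not necessarily distinct, there is $\kappa>0$ with the following property. If $W:\mathbb Z\to[0,1]$ and $\liminf_N\mathbb E_{1\le n\le N}W(n)\ge\delta$, then
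$$\liminf_N\frac1{N^2}\sum_{1\le d\le N}\ \sum_{1\le n\le N/Q}\ \prod_{i=1}^rW(d+k_in)\ge\kappa .$$
Indeed, let $L=\max(Q,|k_1|,\dots,|k_r|)$. For large $N$, the set $\{W\ge\delta/2\}\cap[1,N]$ contains $\gg_{\delta,L}N^2$ progressions $\{d+kn:|k|\le L\}$ with $n\ge1$.

### A base point

Fix $A$ with $d^*(A)>0$ and take the objects in (F1) and (F2). Put
$$Z=\prod_iY_i,\qquad \pi=(\pi_i)_i,\qquad m=\pi_*\mu,$$
and write $T$ also for the product translation on $Z$. For bounded $f$ on $X$, let $\bar f\in L^\infty(m)$ be its conditional expectation on $Z$. Then $f-\bar f\circ\pi$ is uniform.

A *cylinder function* is a continuous function on $Z$ that depends on finitely many coordinates. Cylinder functions are dense in $C(Z)$ and in $L^1(m)$.

The next lemma is essentially [KMRR1, Lemma 5.8] together with [KMRR2, Lemma 6.11]. We include a proof.

**Lemma 5.** *There are $z\in Z$ and intervals $\Phi_N\subset\mathbb N$ such that $(a,z)$ is generic along $\Phi$ for $\tilde\mu=(\mathrm{id},\pi)_*\mu$. Moreover, if $f\in C(X)$, $g\in C(Z)$, and $\psi$ is a nilsequence with $|\psi|\le1$, then*
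$$\limsup_N\big|\mathbb E_{d\in\Phi_N}\big(f(T^da)-g(T^dz)\big)\psi(d)\big|\le\|\bar f-g\|_{L^1(m)}.\tag{3}$$

*Proof.* The measure $\tilde\mu$ is ergodic, so it has a generic point $(x,z')$ with $x\in\operatorname{supp}\mu$. Choose an ultrafilter $p$ on $\mathbb N$ with $p\text{-}\lim T^na=x$. Since $Z$ is distal, its enveloping semigroup is a group of bijections [E]. Hence $p\text{-}\lim T^nz=z'$ for some $z\in Z$.

Thus $(x,z')$ lies in the forward orbit closure of $(a,z)$. Choose $n_N\in\mathbb N$ so that $T^{n_N+i}(a,z)$ is within $1/N$ of $T^i(x,z')$ for $1\le i\le N$. Then $\Phi_N=n_N+[1,N]$ has the first property.

Write $\psi(d)=H(R^dy)$, where the nilsystem $Y$ is the orbit closure of $y$. Then $|H|\le1$ on $Y$. Pass to a subsequence that realizes the limsup and along which $(a,z,y)$ is generic for a measure $\lambda$. This measure is a joining of $\tilde\mu$ with the Haar measure of $Y$. Both are ergodic, so almost every ergodic component of $\lambda$ is also such a joining.

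In each such component, $f-\bar f\circ\pi$ is uniform, and is therefore orthogonal to $H$ by (F2). So the limsup equals $|\int(\bar f-g)H\,d\lambda|$, which is at most $\|\bar f-g\|_{L^1(m)}$. ∎

Fix this $z$ and $\Phi$.

### The measure $\sigma$

Let $I=\mathbb Z\setminus\{0\}$. On both $X^I$ and $Z^I$ define $S$ by $(Sx)_v=T^vx_v$. By (F4), applied to finite products of cylinder functions, the weak* limit
$$\xi=\lim_M\mathbb E_{1\le e\le M}\,\delta_{(T^{ve}z)_{v\in I}}$$
exists on $Z^I$. It is $S$-invariant.

By Lemma 5 and (F4), $z$ is generic for $m$ along every Følner sequence in $\mathbb Z$. The numbers $v,2v,\dots,Mv$ lie in an interval of length $|v|M$. Hence the $v$-th marginal of $\xi$ satisfies
$$\xi_v\le|v|\,m.\tag{4}$$

Let $\mu=\int\mu_\zeta\,dm(\zeta)$ be the disintegration over $\pi$, and put
$$\sigma=\int_{Z^I}\bigotimes_{v\in I}\mu_{\zeta_v}\,d\xi(\zeta).$$
By (4), this is a well-defined $S$-invariant probability measure on $X^I$, with marginals $\sigma_v\le|v|\mu$. Conditionally on $\zeta$, the coordinates $x_v$ are independent and satisfy $\pi(x_v)=\zeta_v$ almost surely.

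## 3. Proof of Theorem 3

**Lemma 6.** *For every finite $D\subset I$ there is $t\in\mathbb N$ such that*
$$\sigma\{x:T^tx_u\in E\text{ for all }u\in D\}>0.$$

*Proof.* Let $f=1_E$ and $0<\varepsilon<\mu(E)/2$. Choose a cylinder function $g:Z\to[0,1]$ with $\|\bar f-g\|_{L^1(m)}<\varepsilon$. The sequence $W(n)=g(T^nz)$ has mean at least $\mu(E)/2$. By (4), the measure in question is
$$\int\prod_{u\in D}\bar f(T^t\zeta_u)\,d\xi\ \ge\ \lim_M\mathbb E_{1\le e\le M}\prod_{u\in D}W(t+ue)-\varepsilon\sum_{u\in D}|u|.$$
Average over $t\in\Phi_N$. By (2) and (F5), the average of the first term on the right tends to a limit at least $\kappa$, where $\kappa>0$ does not depend on $\varepsilon$. Taking $\varepsilon$ small proves the lemma. ∎

**Proposition 7.** *Let $D\subset I$ be finite with $1\in D$. Let $E_u\subset X$, $u\in D$, be clopen sets with*
$$\delta:=\sigma\{x:x_u\in E_u\text{ for all }u\in D\}>0.$$
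*Let $P_0\subset D\times I$ be a finite set of pairs $(u,v)$ with $u\ne v$, whose ratios $u/v$ are pairwise distinct. Put $P=P_0\cup\{(u,u):u\in D\}$. Then infinitely many $d\in\mathbb N$ satisfy both $T^da\in E_1$ and*
$$c(d):=\sigma\{x:T^{ud}x_v\in E_u\text{ for all }(u,v)\in P\}>0.$$

*Proof.* Let $f_u=1_{E_u}$. It suffices to show that
$$\liminf_N\mathbb E_{d\in\Phi_N}f_1(T^da)\,c(d)>0.\tag{5}$$
Let $Q\in\mathbb N$ be a common multiple of all entries of the pairs in $P$, and put $C=\sum_{(u,v)\in P}|v|$.

*Step 1: passing to $Z$.* Since $\sigma$ is invariant under $S^{-d}$,
$$c(d)=\int\prod_{u\in D}f_u(x_u)\prod_{(u,v)\in P_0}f_u(T^{(u-v)d}x_v)\,d\sigma(x).\tag{6}$$
Fix $0\le r<Q$ and write $d=Qn+r$. The factor indexed by $(u,v)\in P_0$ equals $F_{u,v}(S^{k_{u,v}n}x)$, where
$$F_{u,v}(x)=f_u(T^{(u-v)r}x_v),\qquad k_{u,v}=Q\Big(\frac uv-1\Big).$$
By hypothesis, the integers $k_{u,v}$ are distinct and nonzero.

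The map $x\mapsto T^{(u-v)r}x_v$ is a factor map from $(X^I,\sigma,S)$ to a system $(X,\nu,T^v)$ with $\nu\le|v|\mu$. By (F3a), the function
$$x\mapsto(f_u-\bar f_u\circ\pi)(T^{(u-v)r}x_v)$$
is therefore uniform for $(X^I,\sigma,S)$.

Apply (F3b) on each residue class $r$, taking $F_0$ to be the first product in (6). It lets us replace $f_u$ by $\bar f_u\circ\pi$ in the second product, one factor at a time, with an error whose absolute value has average tending to zero.

After these replacements the second product depends only on $\zeta$. Conditional independence then replaces the first product by $\prod_{u\in D}\bar f_u(\zeta_u)$. Using the $S$-invariance of $\xi$, we obtain
$$\mathbb E_{d\in\Phi_N}|c(d)-c_1(d)|\to0,\qquad\text{where }\ c_1(d)=\int\prod_{(u,v)\in P}\bar f_u(T^{ud}\zeta_v)\,d\xi .$$

*Step 2: passing to nilsequences.* Let $0<\varepsilon<\delta/(2C)$. Choose cylinder functions $g_u:Z\to[0,1]$ with $\|\bar f_u-g_u\|_{L^1(m)}<\varepsilon$, and put
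$$c_2(d)=\int\prod_{(u,v)\in P}g_u(T^{ud}\zeta_v)\,d\xi .$$
By (4), $|c_1(d)-c_2(d)|\le C\varepsilon$ for all $d$.

For each fixed $\zeta$, the integrand is a nilsequence in $d$ bounded by $1$. So (3) and the reverse Fatou lemma give
$$\limsup_N\big|\mathbb E_{d\in\Phi_N}\big(f_1(T^da)-g_1(T^dz)\big)c_2(d)\big|\le\varepsilon.$$
By the definition of $\xi$, we have $g_1(T^dz)c_2(d)=\lim_M\mathbb E_{1\le e\le M}\Psi(d,e)$, where
$$\Psi(d,e)=g_1(T^dz)\prod_{(u,v)\in P}g_u(T^{ud+ve}z).$$
Identity (2) applies to $\Psi$. Hence the left side of (5) is at least
$$\lim_N\mathbb E_{1\le d,e\le N}\Psi(d,e)-(C+1)\varepsilon.\tag{7}$$

*Step 3: positivity.* Put $W(n)=\prod_{u\in D}g_u(T^{un}z)$. Its mean is
$$\int\prod_{u\in D}g_u(\zeta_u)\,d\xi\ \ge\ \delta-C\varepsilon\ \ge\ \delta/2 .$$
For each $u\in D$ and $n\in\mathbb Z$ we have $g_u(T^{un}z)\ge W(n)$. Also $ud+vQn=u\big(d+\frac{vQ}un\big)$, and $vQ/u$ is an integer. Therefore
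$$\Psi(d,Qn)\ge W(d)\prod_{(u,v)\in P}W\Big(d+\frac{vQ}u\,n\Big).$$
Since $\Psi\ge0$, (F5) shows that the limit in (7) is at least a constant $\kappa>0$ depending only on $\delta$, $P$ and $Q$. Taking $\varepsilon<\kappa/(C+1)$ proves (5). ∎

**Proof of Theorem 3.** Let $D_j$ consist of $1$ and all $j$-th entries of strings in $\mathcal U$. Choose $t$ by applying Lemma 6 to $D_1$.

Once $d_1,\dots,d_{j-1}$ have been chosen, define for $v\in D_j$
$$E^j_v=\bigcap T^{-(t+u_1d_1+\dots+u_{j-1}d_{j-1})}E .$$
The intersection is over all $u\in\mathcal U$ of length at least $j$ with $u_j=v$, and an empty intersection is $X$. By (i), only finitely many distinct sets occur in it, so $E_v^j$ is clopen. We maintain the condition
$$\sigma\{x:x_v\in E^j_v\text{ for all }v\in D_j\}>0.\tag{8}$$
It holds for $j=1$ by the choice of $t$.

Assume (8) for $j$. By (ii), Proposition 7 applies to the sets $E_v^j$, with $P_0$ the set of pairs $(u_j,u_{j+1})$, $u_j\ne u_{j+1}$, that occur in $\mathcal U$. Let $d_j$ be one of the integers it provides. Take $d_j$ as large as desired, and large enough that $t+u_1d_1+\dots+u_jd_j>0$ for each of the finitely many $u\in\mathcal U$ of length $j$. This is possible because these strings end in $1$.

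If $u\in\mathcal U$ has length $j$, then $T^{d_j}a\in E^j_1$ gives $t+u_1d_1+\dots+u_jd_j\in A$.

Now let $x$ belong to the set of measure $c(d_j)>0$ in Proposition 7. If $u\in\mathcal U$ has length at least $j+1$, then $(u_j,u_{j+1})\in P$. Hence $T^{u_jd_j}x_{u_{j+1}}\in E^j_{u_j}$, and so
$$T^{t+u_1d_1+\dots+u_jd_j}x_{u_{j+1}}\in E.$$
Thus $x_v\in E_v^{j+1}$ for all $v\in D_{j+1}$. This proves (8) for $j+1$ and completes the induction. ∎

## 4. Proof of Theorem 1

In this section $w=(w_n)_{n\geq1}$ denotes a nonzero, finitely supported integer sequence. Its entries are the coefficients of an *increasing* sequence $b_1<b_2<\cdots$. Its *heights* are
$$h_n(w)=\sum_{i\ge n}w_i .$$
We say that $w$ has *positive heights* if $h_n(w)>0$ for all $n\le\max\operatorname{supp}w$. If $b_n=d_1+\dots+d_n$, then
$$\sum_nw_nb_n=\sum_nh_n(w)\,d_n.\tag{9}$$

We shall apply Theorem 3 to strings of heights. Since $h_n/h_{n+1}=1+w_n/h_{n+1}$, condition (ii) takes the following form:

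$(*)$ At each position $n$, among the occurring pairs $(w_n,h_{n+1})$ with both entries nonzero, the ratio $w_n/h_{n+1}$ determines the pair.

Coefficients $\pm1$ at positive heights satisfy $(*)$. Larger coefficients can be accommodated by first raising the height by a large constant.

**Proposition 8.** *Let $d^*(A)>0$ and let $L,r_1,r_2,\ldots\in\mathbb N$. There are $t\in\mathbb N$ and integers $x_n\ge0$, $y_n\ge1$ with the following properties.*

* *We have $y_n>2(y_1+\dots+y_{n-1})$ for all $n$, and $x_n=0$ whenever $r_n=1$.*
* *If $w$ has positive heights, $h_1(w)\le L$, and $|w_n|\le r_n$ for all $n$, then*
$$t+\sum_{n:\,w_n\ne0}(x_n+w_ny_n)\in A .$$

*Proof.* Put $H_n=L+r_1+\dots+r_n$ and $R_n=2r_nH_n+1$. Every $w$ as in the statement satisfies $0\le h_{n+1}(w)\le H_n$.

Form a new sequence $\tilde w$ as follows. Leave the positions $n$ with $r_n=1$ unchanged. Replace each position $n$ with $r_n\ge2$ by four consecutive positions. In increasing order, their entries are
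$$(-R_n,\ w_n,\ R_n-1,\ 1)\ \text{ if }w_n\ne0,\qquad(0,0,0,0)\ \text{ if }w_n=0 .$$
In both cases the four entries sum to $w_n$. If $w_n\ne0$ and $h=h_{n+1}(w)$, the heights at these four positions are
$$h+w_n,\qquad h+R_n+w_n,\qquad h+R_n,\qquad h+1,$$
which are all positive. So $\tilde w$ has positive heights, and its last nonzero entry is $1$.

Let $\mathcal U$ be the set of height strings of the sequences $\tilde w$, each cut off at the end of its support. The heights at each position are bounded, so (i) holds.

We check $(*)$. At an unchanged position the ratio is $\pm1/h$ with $h>0$, and this determines the pair. At the first, third and fourth positions of a block, only one nonzero entry ever occurs, so the ratio again determines the pair. At the second position, suppose that
$$\frac{w_n}{h+R_n}=\frac{w_n'}{h'+R_n}\ne0 .$$
Then $|w_n-w_n'|R_n=|w'_nh-w_nh'|\le2r_nH_n<R_n$. Hence $w_n=w_n'$, and then $h=h'$.

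Apply Theorem 3, choosing the $d_j$ so large that the partial sums $b_j=d_1+\dots+d_j$ satisfy $b_j>2(b_1+\dots+b_{j-1})$. By (9), $t+\sum_j\tilde w_jb_j\in A$.

If $r_n=1$, let $x_n=0$ and let $y_n$ be the term $b_j$ at the corresponding position. Otherwise let $b^{(1)}<\dots<b^{(4)}$ be the terms in the block, and put
$$y_n=b^{(2)},\qquad x_n=b^{(4)}+(R_n-1)b^{(3)}-R_nb^{(1)}>0.$$
Then $\sum_j\tilde w_jb_j=\sum_{w_n\ne0}(x_n+w_ny_n)$, as required. ∎

**Proof of Theorem 1.** Apply Proposition 8 with
$$L=\ell+1,\qquad r_{4k-3}=r_{4k-2}=1,\qquad r_{4k-1}=r_{4k}=2k+1.$$
Let $B=\{y_{4n-2}:n\in\mathbb N\}$ and
$$s_k=y_{4k}-2y_{4k-1},\qquad t_k=t+x_{4k-1}+x_{4k}+(k+1)y_{4k}-\sum_{n=1}^ky_{4n-3}.$$
These are positive integers, by the growth of $(y_n)$.

Fix $1\le i\le k$ and $0\le j\le\ell$. An element of $B^{\langle i+j\rangle}$ has the form $q=\sum_n\epsilon_ny_{4n-2}$, where $\epsilon_n\in\{0,\pm1\}$, the sequence $\epsilon$ has positive heights $\eta_n=h_n(\epsilon)$, and $\eta_1=i+j$. In particular,
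$$\eta_n\ge\max(0,\ i+j-n+1)\qquad\text{for all }n .$$
Define $w$ by
$$w_{4n-2}=\epsilon_n\ \ (n\ge1),\qquad w_{4n-3}=-1\ \ (n\le k),\qquad w_{4k-1}=-2i,\qquad w_{4k}=k+1+i,$$
with all other entries zero. Then $|w_n|\le r_n$ for all $n$, and
$$t+\sum_{n:\,w_n\ne0}(x_n+w_ny_n)=t_k+is_k+q .$$

It remains to check the heights. It is enough to do so on the support of $w$. Above position $4k$ they are heights of $\epsilon$ on its support, so they are positive. Next,
$$h_{4k}(w)>h_{4k-1}(w)=\eta_{k+1}+k+1-i\ge1.$$
For $n\le k$,
$$h_{4n-2}(w)>h_{4n-3}(w)=\eta_n+(k+1-i)-(k-n+1)=\eta_n+n-i\ge j+1 .$$
Finally, $h_1(w)=j+1\le L$. Proposition 8 gives $t_k+is_k+q\in A$. ∎

## 5. The classification and the obstructions

The remaining proofs share a construction in the spirit of Straus's example.

Let $G$ be a compact metrizable abelian group, and let $\alpha\in G$ generate a dense subgroup. Let $z^*\in G$, and let $A^*\subset\mathbb N$ have positive upper density. Choose $m_j\in\mathbb N$ with $m_j\alpha\to z^*$ and $m_{j+1}>m_j+2j$. Put
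$$A=\bigcup_{j\ge1}\big(m_j+(A^*\cap[1,j])\big).\tag{10}$$
Then $d^*(A)>0$. Define $\theta:A\to A^*$ by $\theta(n)=n-m_j$ on the $j$-th block. Since $m_j\alpha\to z^*$ and the gaps between blocks tend to infinity, we have:

* **(T1)** $n\alpha-(z^*+\theta(n)\alpha)\to0$ as $n\to\infty$ in $A$.
* **(T2)** For fixed $h$, $\theta(n+h)=\theta(n)+h$ for all large $n$ with $n,n+h\in A$.

Let $K\subset G$ be compact with positive Haar measure. By the ergodic theorem, we can choose $z^*$ so that $A^*=\{k\in\mathbb N:z^*+k\alpha\in K\}$ has positive density. By (T1), every limit point of $n\alpha$, as $n\to\infty$ in $A$, then lies in $K$. We call this $A$ a *set over $K$*.

### Proof of Theorem 2

Assume condition 2, and let $q$ be the least total of a word in $\mathcal W_k$. By Theorem 1, the shift $t_q+qs_q$ works for all of $\mathcal W_k$, with $B$ independent of $k$. This proves condition 1.

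Assume condition 1. Take $G=\mathbb R/\mathbb Z$ and $\alpha$ irrational, and let $\|\cdot\|$ denote distance to $0$ in $G$. Let $\Delta$ be the set of differences of totals of two words lying in a common $\mathcal W_k$. If $\Delta$ is finite, put $\mathcal N=\{0\}$. Otherwise put
$$\mathcal N=\{\beta\in G:\|r\beta\|\le1/4\text{ for all }r\in\Delta\}.$$
This set is null, because by Weyl's theorem $(r_i\beta)$ is equidistributed for almost every $\beta$ whenever the integers $r_i$ are distinct.

Choose a compact $K\subset[0,1/4]$ of positive measure that is disjoint from the null set
$$\{n\alpha+q\beta:\ n,q\in\mathbb Z,\ \beta\in\mathcal N\}.$$
This null set contains $\mathbb Z\alpha$. Let $A$ be a set over $K$, and take $B$ and $t_k$ from condition 1. After passing to an infinite subset of $B$, we may assume that $b\alpha\to\beta$ as $b\to\infty$ in $B$.

Each $w\in\mathcal W_k$ begins with $+1$, since otherwise $w(B)$ is unbounded below. If $w$ is not a ballot word, it follows that $w_1+\dots+w_i=0$ for some $i$. Fix the summands after the $i$-th. Let the first $i$ tend to infinity, with the first much larger than the others. This produces a point of $K\cap\mathbb Z\alpha$, a contradiction. So every word is a ballot word.

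Letting all the summands tend to infinity shows that $t_k\alpha+q\beta\in K$ whenever $q$ is the total of a word in $\mathcal W_k$. Hence $r\beta\in K-K$ for all $r\in\Delta$. If $\Delta$ were infinite, this would give $\beta\in\mathcal N$, contradicting $t_k\alpha+q\beta\in K$. So $\Delta$ is finite, and condition 2 holds. ∎

### Proof of Theorem 4(a)

Let $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$, without and with multiplicity. Nair's theorem [N] on multiplicative functions of polynomial values gives, for either choice of sign,
$$\sum_{n\le x}4^{-\omega(n(2n\pm1))}\ll x\prod_{2<p\le x}\Big(1-\frac2p\Big)\exp\Big(\sum_{p\le x}\frac{1}{2p}\Big)\ll\frac x{(\log x)^{3/2}}.$$
Splitting by parity, we get $\sum_{2\le k\le x}4^{-\omega(k(k-1))}\ll x(\log x)^{-3/2}$. Therefore the set
$$M=\{k\ge3:\ \omega(k(k-1))\le\tfrac1{10}\log\log k\}$$
has $O(x(\log x)^{-4/3})$ elements up to $x$. In particular, $\sum_{k\in M}1/k<\infty$.

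Take $G=\prod_p\mathbb Z_p$ and $\alpha=1$. For $z\in G$ put $\Omega_y(z)=\sum_{p\le y}v_p(z)$, where $v_p$ is the $p$-adic valuation. Almost every $z$ has the following two properties.

* **(P1)** $\Omega_y(z)/\log\log y\to1$ as $y\to\infty$.
* **(P2)** $z\notin kG$ for all large $k\in M$.

Property (P1) follows from Kolmogorov's strong law, since the $v_p$ are independent with mean $1/(p-1)$ and variance $O(1/p)$. Property (P2) follows from the Borel–Cantelli lemma, since $kG$ has measure $1/k$.

Apply Egorov's theorem to each integer translate, with summable losses of measure. This gives a compact $K$ of positive measure such that, for each $n\in\mathbb Z$, both properties hold uniformly on $K-n$. Let $A$ be a set over $K$.

Suppose that $t+B^{\oplus k}\subset A$ for all $k$ in an infinite set $J\subset\{2,3,\dots\}$. We may assume that $b\to\beta$ in $G$ along $B$. Fix $b_0\in B$. Letting all the summands tend to infinity, or all except $b_0$, gives
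$$k\beta\in K-t,\qquad(k-1)\beta\in K-t-b_0\qquad(k\in J).\tag{11}$$

For $y\ge k$ we have $\Omega_y(k\beta)=\Omega(k)+\Omega_y(\beta)$. Using one fixed $k\in J$, we see that $\beta$ satisfies (P1). Now take $y=k\to\infty$ in $J$. By (11) and the uniformity in (P1),
$$\Omega(k)=o(\log\log k),\qquad\Omega(k-1)=o(\log\log k).$$
So all large $k\in J$ belong to $M$. Since $k\beta\in(K-t)\cap kG$, this contradicts the uniformity in (P2). ∎

### Proof of Theorem 4(b)

Take $G=\mathbb Z_5$, the $5$-adic integers, and $\alpha=1$. Let $\Gamma$ be the group of maps
$$\gamma(z)=2^{i(\gamma)}3^{j(\gamma)}z+r,\qquad i(\gamma),j(\gamma)\in\mathbb Z,\quad r\in\mathbb Z[1/6].$$
This group is countable and solvable. It preserves Haar measure and acts freely on $\mathbb Z_5\setminus\mathbb Q$.

The orbit relation of a probability-preserving action of a countable amenable group is generated, off a null set, by a single transformation [OW, CFW]. So there are a conull $\Gamma$-invariant Borel set $Y\subset\mathbb Z_5\setminus\mathbb Q$ and a Borel bijection $R:Y\to Y$ whose orbits are the $\Gamma$-orbits.

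*Step 1: a twisted cocycle.* We construct a Borel map $\phi:\Gamma\times Y\to\mathbb Z/2\mathbb Z$ such that
$$\phi(\gamma\gamma',z)=\phi(\gamma,\gamma'z)+\phi(\gamma',z)+i(\gamma)j(\gamma').\tag{12}$$
Since $i$ and $j$ are homomorphisms, the rule
$$(\gamma,e)(\gamma',e')=(\gamma\gamma',\ e+e'+i(\gamma)j(\gamma'))$$
makes $\Gamma\times\mathbb Z/2\mathbb Z$ a group. Let $\gamma_z$ be the unique element of $\Gamma$ with $\gamma_zz=Rz$. Define a cocycle $C(n,z)$, $n\in\mathbb Z$, with values in this group by
$$C(1,z)=(\gamma_z,0),\qquad C(n+n',z)=C(n,R^{n'}z)\,C(n',z).$$

Given $\gamma$ and $z$, there is a unique $n$ with $R^nz=\gamma z$, because the orbits are infinite. By freeness, the first coordinate of $C(n,z)$ is $\gamma$. Let $\phi(\gamma,z)$ be its second coordinate. The cocycle identity for $C$ is then (12).

*Step 2: the set $A$.* For $h\in\mathbb Z$ put $\tau_h(z)=z+h$ and $\rho_h(z)=\phi(\tau_h,z)$. By (12),
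$$\rho_{h+k}(z)=\rho_h(z+k)+\rho_k(z).\tag{13}$$
By Lusin's theorem, there is a compact $K\subset Y$ of positive measure such that each of the countably many functions $\phi(\gamma,\cdot)$ has a continuous restriction to $K$. By the ergodic theorem and the pigeonhole principle, there are $z^*\in Y$ and $e\in\mathbb Z/2\mathbb Z$ such that
$$A^*=\{k\in\mathbb N:\ z^*+k\in K,\ \rho_k(z^*)=e\}$$
has positive upper density. Define $A$ by (10).

For $h\in\mathbb N$, the set
$$K_h=\{z\in K:\ z+h\in K,\ \rho_h(z)=0\}$$
is compact. If $k,k+h\in A^*$, then $z^*+k\in K_h$ by (13). Hence (T1) and (T2) give the following.

$(\dagger)$ If $n_s\to\infty$, both $n_s$ and $n_s+h$ lie in $A$, and $n_s\to z$ in $\mathbb Z_5$, then $z\in K_h$.

*Step 3: the contradiction.* Suppose that $t+w(B)\subset A$ for all five words. We may assume that $b\to\beta$ in $\mathbb Z_5$ along $B$. Put $z_q=t+q\beta$.

For $b''>b'>b$ in $B$, the set $A$ contains
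$$t+b'',\qquad t+b''+b,\qquad t+b''+2b,$$
$$t+b''+b',\qquad t+b''+b'+4b,\qquad t+b''+2b',\qquad t+b''+2b'+3b .$$
Fix $b$ and let $b',b''\to\infty$. By $(\dagger)$,
$$z_1\in K_b\cap K_{2b},\qquad z_2\in K_{4b},\qquad z_3\in K_{3b}\qquad\text{for all }b\in B.\tag{14}$$

For $q=2,3$ let $P_q\in\Gamma$ be the map $P_q(z)=t+q(z-t)$. Then $P_qz_1=z_q$ and $P_q\tau_h=\tau_{qh}P_q$. Expanding both sides of this last identity by (12) gives
$$\phi(P_q,z_1+h)+\rho_h(z_1)=\rho_{qh}(z_q)+\phi(P_q,z_1).$$
Take $(q,h)=(2,2b)$ and $(q,h)=(3,b)$. By (14) all the $\rho$ terms vanish, so
$$\phi(P_2,z_1+2b)=\phi(P_2,z_1),\qquad\phi(P_3,z_1+b)=\phi(P_3,z_1).$$
By (14), the points $z_1+2b$ and $z_1+b$ lie in $K$. As $b\to\infty$ in $B$, they converge to $z_3$ and $z_2$ respectively. Continuity on $K$ yields
$$\phi(P_2,z_3)=\phi(P_2,z_1),\qquad\phi(P_3,z_2)=\phi(P_3,z_1).\tag{15}$$

Finally, $P_2P_3=P_3P_2$, while $i(P_2)j(P_3)=1$ and $i(P_3)j(P_2)=0$. So (12) gives
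$$\phi(P_2,z_3)+\phi(P_3,z_1)+1=\phi(P_3,z_2)+\phi(P_2,z_1).$$
Together with (15), this says that $1=0$ in $\mathbb Z/2\mathbb Z$, a contradiction. ∎
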